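\documentclass[12pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pl}{pl}
\DeclareMathOperator{\df}{def}

\title{Maximum planar subgraphs of graphs with minimum degree between $n/2$ and $2n/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
K\"uhn, Osthus and Taraz proved that an $n$-vertex graph of minimum degree
$(\frac12+\gamma)n$ has a planar subgraph with $3n-C(\gamma)$ edges, and K\"uhn
and Osthus proved that minimum degree $2n/3$ forces a spanning triangulation. We
determine the exact answer in between. For $(\frac12+\gamma)n\le d<\frac23n$ and
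large~$n$, minimum degree~$d$ forces a planar subgraph with
$3n-6-\lfloor d/(2d-n+1)\rfloor$ edges, and no more. We obtain the corresponding
result for every closed surface.
\end{abstract}

\section{Introduction}

Since Dirac's theorem on Hamilton cycles, minimum degree conditions have been
found for a wide range of sparse spanning subgraphs. The Bandwidth Theorem of
B\"ottcher, Schacht and Taraz~\cite{BST} covers all graphs of bounded degree and
sublinear bandwidth. B\"ottcher, Taraz and W\"urfl~\cite{BTW} extended it to
arrangeable graphs of growing maximum degree, and thereby to almost all planar
graphs.

In these results the subgraph is prescribed. K\"uhn, Osthus and Taraz~\cite{KOT}
asked how many edges can be guaranteed when \emph{any} planar subgraph is
acceptable. Let $\pl(n,d)$ be the largest~$e$ such that every $n$-vertex graph
of minimum degree at least~$d$ has a planar subgraph with $e$~edges. For $d$
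linear in~$n$ the following is known.

\begin{thm}\label{thm:known}
Let $\gamma>0$ and let $n$ be sufficiently large.
\begin{enumerate}[label=(\alph*)]
\item \textup{(Allen, Skokan, W\"urfl~\cite{ASW})} If $\gamma<\frac12$, then
$\pl(n,\gamma n)\ge 2n-4\lfloor 1/(2\gamma)\rfloor$.
\item \textup{(K\"uhn, Osthus, Taraz~\cite{KOT})} There is a constant
$C=C(\gamma)$ such that $\pl(n,(\frac12+\gamma)n)\ge 3n-C$.
\item \textup{(K\"uhn, Osthus~\cite{KO})} If $d\ge\frac23n$, then $\pl(n,d)=3n-6$.
\end{enumerate}
\end{thm}

Disjoint unions of complete bipartite graphs show that~(a) is sharp, and
(c)~meets the bound from Euler's formula. The range between $n/2$ and $2n/3$ was
left open (see also the concluding remarks of~\cite{ASW}). To our knowledge the
best value of~$C$ in~(b) has not been determined.

Our main result gives the exact value of $\pl(n,d)$ in this range. The sphere
plays no special role. For a closed connected surface~$S$, orientable or not,
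define $\pl_S(n,d)$ in the same way for subgraphs embeddable on~$S$. If $S$ has
Euler genus~$g$, then such a subgraph has at most $3n-6+3g$ edges.

\begin{thm}\label{thm:main}
For every $\gamma>0$ and every closed surface~$S$ of Euler genus~$g$ there
is~$n_0$ such that, for all integers $n\ge n_0$ and $d$ with
$(\frac12+\gamma)n\le d<\frac23n$,
\[
 \pl_S(n,d)=3n-6+3g-\Big\lfloor\frac{d}{2d-n+1}\Big\rfloor .
\]
\end{thm}

\paragraph{Consequences.}
For $\gamma<\frac16$ the best constant in Theorem~\ref{thm:known}(b) is thus
$C=5+\lceil\frac1{4\gamma}+\frac12\rceil$. Moreover, Theorems~\ref{thm:main}
and~\ref{thm:known}(c) locate each jump of $\pl(n,d)$ exactly.

\begin{cor}
Let $t\ge1$ be an integer and let $n$ be sufficiently large. Every $n$-vertex
graph of minimum degree greater than $\frac{t+1}{2t+1}(n-1)$ has a planar
subgraph with $3n-6-t$ edges. This fails for minimum degree
$\lfloor\frac{t+1}{2t+1}(n-1)\rfloor$.
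\end{cor}

\paragraph{Organisation.}
Section~\ref{sec:outline} describes the strategy. In Section~\ref{sec:comp} we
study triangle components. Section~\ref{sec:lemmas} prepares the host graph~$G$
and the subgraph~$H$, and Section~\ref{sec:seed} combines the two with the help
of a Blow-up Lemma. The lower and upper bounds of Theorem~\ref{thm:main} are
proved in Sections~\ref{sec:lower} and~\ref{sec:upper}. Some remarks follow in
Section~\ref{sec:concl}.

\section{Outline}\label{sec:outline}

Our embedding follows the scheme of~\cite{BST,BTW}. A Lemma for~$G$ partitions
the host graph into super-regular triples, a Lemma for~$H$ supplies subgraphs
with matching colour classes, and the Blow-up Lemma for arrangeable
graphs~\cite{BKTW} embeds them. We also borrow from that scheme the device of
recolouring a few vertices of~$H$ and sending them to a cluster that is adjacent
to all the other colour classes. This allows a triangulation to pass from one
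triangle of the reduced graph to an adjacent one. The regularity method was
first applied to $\pl(n,d)$ in~\cite{KOT}.

In~\cite{BTW} the minimum degree is so high that all triangles of the reduced
graph are connected in this way. Below $2n/3$ they may fall into several
\emph{triangle components}, a notion we take from Allen, B\"ottcher and
Hladk\'y~\cite{ABH}. Joining different components forces faces that are not
triangles. Suppose that there are $s\ge2$ components and that $p$ of them share
a vertex. We join these $p$ at the price of one edge each, and the others at the
price of two edges each.

The main new ingredient is Lemma~\ref{lem:comp}, which bounds the total price
$2s-p$. It gives the required number of edges except, near a jump of $\pl(n,d)$,
when $G$ resembles the extremal graph. In that case we are one edge short, and
the exact degree condition provides the missing edge.

\section{Triangle components}\label{sec:comp}

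In this section $R$ is a graph on $k$ vertices with minimum degree at least
$\delta k$, where $\delta>\frac12$. We put
\[
 \alpha:=1-\delta\qquad\text{and}\qquad\eta:=2\delta-1,
 \qquad\text{so that}\qquad\delta=\alpha+\eta,
\]
and we write $\|A\|:=|A|/k$ for $A\subseteq V(R)$. Any two vertices have at
least $\eta k$ common neighbours. In particular every edge lies in a triangle.

The \emph{triangle components} of~$R$, or \emph{components} for short, are the
classes of the finest equivalence relation on $E(R)$ in which the three edges of
every triangle are equivalent. Let $V(C)$ be the set of vertices covered by a
component~$C$, and let
\[
 N_C(y):=\{z: yz\in C\},\qquad \mu_C(y):=\|N_C(y)\|,\qquad
 \nu_C(y):=\|N(y)\setminus N_C(y)\|.
\]
A vertex is \emph{interior} if all its edges lie in one component. Parts (a)
and~(c) of the next proposition are essentially contained in~\cite{ABH}.

\begin{prop}\label{prop:basic}
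Let $C$ be a component and $yz\in C$.
\begin{enumerate}[label=(\alph*)]
\item We have $N(y)\cap N(z)\subseteq N_C(y)\cap N_C(z)$. Hence $\mu_C(y)\ge\eta$.
\item We have $\nu_C(z)\le\mu_C(y)-\eta$.
\item We have $\|V(C)\|>\delta$. Hence $V(C)$ meets the neighbourhood of every
vertex and the vertex set of every other component.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) is immediate. For (b), let $w$ be a common neighbour of $y$ and~$z$.
By~(a), applied to the three edges of $yzw$, the sets $N(y)\setminus N_C(y)$,
$N(z)\setminus N_C(z)$ and $N(w)$ are pairwise disjoint. So
$\nu_C(z)\le\alpha-\nu_C(y)\le\alpha-\delta+\mu_C(y)$.

For (c), let $M$ be a maximal clique containing $yz$, so that $|M|\ge3$. Every
vertex has at most $|M|-1$ neighbours in~$M$, and a vertex outside $V(C)$ has at
most one. Thus $|M|\delta\le(|M|-2)\|V(C)\|+1$, and (c) follows from $1<2\delta$.
\end{proof}

\begin{lem}[Component Lemma]\label{lem:comp}
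Suppose that $R$ has $s\ge2$ components $C_1,\dots,C_s$, and let $p$ be the
largest number of components that share a vertex. Then one of the following
holds.
\begin{enumerate}[label=(\roman*)]
\item We have $2s-p\le\delta/\eta-\eta$.
\item We have $p=s$, and there is a partition $V(R)=A_0\cup A_1\cup\dots\cup A_s$
into non-empty sets with $\|A_0\|\le\alpha$ and the following property. For
$i\in[s]$ and $z\in A_i$, all edges at~$z$ lie in~$C_i$, and
$N(z)\subseteq A_i\cup A_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a component $C^*$ and a vertex $y^*\in V(C^*)$ for which
$a:=\mu_{C^*}(y^*)$ is as small as possible. Then $a\ge\eta$. A vertex~$z$ that
is not interior has $\nu_C(z)\ge a$ for every~$C$. So
Proposition~\ref{prop:basic}(b) gives the following.
\begin{equation}\label{eq:interior}
 \text{If $\mu_C(y)<a+\eta$, then all vertices of $N_C(y)$ are interior.}
\end{equation}
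Fix $v\in N_{C^*}(y^*)$, which is interior by~\eqref{eq:interior}. Set
$Z:=V(R)\setminus N(v)$, so that $\|Z\|\le\alpha$. Every edge inside $N(v)$ lies
in~$C^*$. Hence
\begin{equation}\label{eq:Z}
 N_C(y)\subseteq Z\qquad\text{for all $C\ne C^*$ and $y\in N(v)$.}
\end{equation}
Since $N(v)\cap N(y^*)\subseteq N_{C^*}(y^*)$, we also have
\begin{equation}\label{eq:Zy}
 \|Z\setminus N(y^*)\|=1-\|N(v)\cup N(y^*)\|\le 1-2\delta+a=a-\eta .
\end{equation}

Call a component $C\ne C^*$ \emph{thin} if $y^*\in V(C)$ and
$\mu_C(y^*)<2\eta$, and \emph{thick} otherwise. Let $j$ be the number of thin
components and $q$ the number of thick ones, so that $s=1+j+q$.

If $q=0$, then (ii) holds with $A_i:=N_{C_i}(y^*)$ and
$A_0:=V(R)\setminus N(y^*)$, by~\eqref{eq:interior} and
Proposition~\ref{prop:basic}(a). From now on let $q\ge1$.

\begin{claim}\label{cl:thick}
Every thick component $C$ has a vertex $y_C\in N(v)$ with
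$2\eta\le\mu_C(y_C)\le\alpha$. Moreover, some thick component contains~$y^*$.
\end{claim}

The upper bound on $\mu_C(y_C)$ is automatic by~\eqref{eq:Z}. If $y^*\in V(C)$,
take $y_C:=y^*$. Otherwise take any $y_C\in V(C)\cap N(v)$, and suppose that
$\mu_C(y_C)<2\eta$. Then $a<2\eta$, and $N_C(y_C)$ consists of at least $\eta k$
interior vertices of~$Z$. By~\eqref{eq:Zy} one of them is adjacent to~$y^*$.
This gives $y^*\in V(C)$, a contradiction.

For the second assertion let $C$ be thick, let $z\in V(C)\cap N(y^*)$, and let
$C'$ be the component of $y^*z$. If $C'=C$ we are done. Otherwise $z$ is not
interior, so $\mu_{C'}(y^*)\ge a+\eta\ge2\eta$ by~\eqref{eq:interior}. Then
$C'\ne C^*$ and $C'$ is thick. This proves the claim.

\medskip
By the claim $p\ge j+2$, and so
\begin{equation}\label{eq:price}
 2s-p\le j+2q .
\end{equation}
To bound the right-hand side we share out the set~$Z$ among the components. Put
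\[
 w(C):=\frac1k\sum_{z\in Z}\frac{|N_C(z)|}{|N(z)|},
 \qquad\text{so that}\qquad \sum_C w(C)=\|Z\|\le\alpha .
\]
If $C$ is thin, then $N_C(y^*)$ consists of interior vertices of~$Z$, so
$w(C)\ge\eta$. Let $C$ be thick and $x:=\mu_C(y_C)$. By
Proposition~\ref{prop:basic}(b), each $z\in N_C(y_C)$ satisfies
$|N_C(z)|/|N(z)|\ge1-(x-\eta)/\delta$. Hence
\[
 w(C)\ge\frac{x(\delta+\eta-x)}{\delta}\ge\frac{2\eta\alpha}{\delta},
\]
because the middle term is concave in~$x$ and equals $2\eta\alpha/\delta$ both at
$x=2\eta$ and at $x=\alpha$. Summing over all components yields
\begin{equation}\label{eq:weights}
 j\cdot\frac{\delta}{\alpha}+2q\le\frac{\delta}{\eta}.
\end{equation}
As $\delta/\alpha\ge1+\eta$, inequalities~\eqref{eq:price} and~\eqref{eq:weights}
give~(i) if $j\ge1$.

It remains to treat $j=0$, where we show that $2s-p\le\delta/\eta-1$. If $q=1$,
then $2s-p\le2$, while $\alpha\ge2\eta$ by Claim~\ref{cl:thick} and so
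$\delta/\eta\ge3$. If $q\ge3$, then $s\ge4$, and $p\ge3$ by
Proposition~\ref{prop:basic}(c). So $2s-p\le2q-1$, and we
use~\eqref{eq:weights}.

Finally let $q=2$. Then $2s-p\le4$, and it suffices to show $\alpha\ge4\eta$. Let
$C,C'$ be the thick components, and let $B:=N_C(y_C)$ and $B':=N_{C'}(y_{C'})$.
Both sets lie in~$Z$, so we are done if they are disjoint. Otherwise let
$z\in B\cap B'$. The common neighbours of $y_C$ and~$z$ lie in~$B$. They avoid
$B'$, since an edge from~$z$ to~$B'$ belongs to~$C'$. Hence
$\|B'\|\le\alpha-\eta$, and likewise $\|B\|\le\alpha-\eta$. By
Proposition~\ref{prop:basic}(b),
\[
 \alpha+\eta=\delta\le\nu_C(z)+\nu_{C'}(z)\le\|B\|+\|B'\|-2\eta\le2\alpha-4\eta,
\]
and so $\alpha\ge5\eta$.
\end{proof}

\section{Lemmas for $G$ and $H$}\label{sec:lemmas}

A pair $(A,B)$ of disjoint vertex sets is \emph{$\eps$-regular} if the density of
$(A',B')$ differs from that of $(A,B)$ by at most~$\eps$ whenever
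$A'\subseteq A$ and $B'\subseteq B$ satisfy $|A'|\ge\eps|A|$ and
$|B'|\ge\eps|B|$. It is \emph{$(\eps,\rho)$-super-regular} if in addition each of
its vertices is adjacent to at least a $\rho$-fraction of the other side. We use
the degree form of Szemer\'edi's Regularity Lemma (see~\cite{KS}).

\begin{lem}\label{lem:reg}
For all $\eps>0$ and $k_0$ there is $K_0$ such that the following holds for every
$\rho\in(0,1]$. Every graph $G$ on $n\ge K_0$ vertices has a spanning subgraph
$G'$ and a vertex partition $V_0,V_1,\dots,V_k$ with $k_0\le k\le K_0$ such that
\begin{itemize}
\item $|V_0|\le\eps n$, and the \emph{clusters} $V_1,\dots,V_k$ have the same
size~$m$ and are independent in~$G'$,
\item $\deg_{G'}(v)\ge\deg_G(v)-(\rho+\eps)n$ for every vertex~$v$,
\item every pair of clusters is $\eps$-regular in $G'$, with density $0$ or at
least~$\rho$.
\end{itemize}
\end{lem}

We call this an \emph{$(\eps,\rho)$-partition} of~$G$. Its \emph{reduced
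graph}~$R$ has vertex set $[k]$, and its edges are the pairs of positive density
in~$G'$. In this section and the next we always assume that
\begin{equation}\label{eq:setting}
 0<\gamma<\tfrac16,\qquad 0<\rho\le\tfrac{\gamma}{6},\qquad\eps\le\tfrac\rho2,
 \qquad G\text{ has minimum degree at least }d\ge(\tfrac12+\gamma)n .
\end{equation}
We set $\delta:=d/n-3\rho$, so that $\eta=2\delta-1\ge\gamma$, and
$\lambda:=\gamma^2/25$. Counting neighbours in~$G'$ gives two properties.
\begin{enumerate}[label=(P\arabic*)]
\item Each $v\in V_a$ with $a\in[k]$ has at least $\delta n$ neighbours in
$\bigcup_{b\in N_R(a)}V_b$. In particular $R$ has minimum degree at least
$\delta k$.
\item For each $v\in V(G)$ there are at least $\delta k$ clusters in each of which
$v$ has at least $\rho m$ neighbours.
\end{enumerate}

We cannot expect a triangle factor in~$R$. Instead we use a matching and give
each matching edge a small third class.

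\begin{lem}[Lemma for $G$]\label{lem:G}
For all $\gamma,\rho,\eps'>0$ there are $\eps_0>0$ and $k_0$ such that the
following holds for every $(\eps,\rho)$-partition with $\eps\le\eps_0$,
$k\ge k_0$ and $m$ sufficiently large in terms of~$\eps$. There are triangles
$T_i=\{a_{i,1},a_{i,2},a_{i,3}\}$ of~$R$, for $i\in[\ell]$ with $\ell\le k$, and
pairwise disjoint sets $V_{i,j}\subseteq V_{a_{i,j}}$ with
\[
 |V_{i,1}|=|V_{i,2}|=m\qquad\text{and}\qquad\lambda m\le|V_{i,3}|\le\lceil m/2\rceil,
\]
which have this property. For every set $B$ of at most $\eps m$ vertices there is
a partition $(V'_{i,j})_{i\in[\ell],j\in[3]}$ of $V(G)\setminus B$ such that
\begin{enumerate}[label=(G\arabic*)]
\item $|V'_{i,j}\,\triangle\,V_{i,j}|\le\eps'\lambda m$ for all $i$ and $j$,
\item $(V'_{i,j},V'_{i,j'})$ is $(\eps',\rho/2)$-super-regular in $G'$ for all $i$
and $j\ne j'$.
\end{enumerate}
\end{lem}

\begin{proof}
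Choose $q$ with $\gamma k/20\le q\le\gamma k/10$ and $k-q$ even, and let $Q$ be a
random $q$-subset of $V(R)$. The ends of each edge of~$R$ have at least
$\gamma k$ common neighbours. By the tail bound for the hypergeometric
distribution and a union bound we may assume, for large $k_0$, that they always
have at least $\gamma q/2$ common neighbours in~$Q$.

The graph $R-Q$ has minimum degree at least $k/2$. So it has a perfect matching
$\{a_{i,1}a_{i,2}:i\in[\ell]\}$, where $\ell=(k-q)/2$. Observe that
\begin{equation}\label{eq:matching}
 \text{any $\delta k$ vertices of $R$ span at least
 $\delta k-q-\ell\ge\gamma k/3$ matching edges.}
\end{equation}
Since $\gamma k/3\ge2q$, we can assign to each $c\in Q$ two matching edges inside
$N_R(c)$, using no edge twice. We then assign the remaining matching edges one at
a time, each to a least used common neighbour of its ends in~$Q$. No vertex
receives more than $\ell/(\gamma q/2)+1\le21/\gamma^2$ edges. Let $a_{i,3}$ be
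the vertex that receives the $i$-th edge. Put $V_{i,j}:=V_{a_{i,j}}$ for $j=1,2$,
and split each $V_c$ with $c\in Q$ as evenly as possible into the sets $V_{i,3}$
with $a_{i,3}=c$. These sets have the stated sizes.

Now let $B$ be given. Call $v\in V_{i,j}$ \emph{atypical} if it has fewer than
$(\rho-\eps)|V_{i,j'}|$ neighbours in $V_{i,j'}$ for some $j'\ne j$. By
regularity each $V_{i,j}$ contains at most $2\eps m$ atypical vertices. Remove
these, and the vertices of~$B$, from the sets $V_{i,j}$.

At most $4\eps n$ vertices outside~$B$ now lie in none of the sets. By (P2)
and~\eqref{eq:matching}, each such vertex has at least $\rho m$ neighbours in
both $V_{i,1}$ and $V_{i,2}$ for at least $\gamma k/3$ indices~$i$. We add it to
$V_{i,3}$ for a least used such index. Each set receives at most
$15\eps m/\gamma$ vertices.

The resulting sets $V'_{i,j}$ differ from $V_{i,j}$ in at most $18\eps m/\gamma$
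vertices. For small $\eps_0$ this gives (G1) and the degree condition in~(G2).
The pairs $(V_{i,j},V_{i,j'})$ are $(\eps/\lambda)$-regular, and we have changed
each side by a fraction of at most $18\eps/(\gamma\lambda)$. So for small
$\eps_0$ the new pairs are $\eps'$-regular.
\end{proof}

We turn to~$H$. A \emph{map} is a connected simple graph on at least three
vertices together with a cellular embedding in a closed surface. Its
\emph{deficiency} is $\df(H):=\sum_F(|F|-3)$, where $|F|$ is the length of the
boundary walk of the face~$F$. On a surface of Euler genus~$g$, Euler's formula
gives
\begin{equation}\label{eq:euler}
 e(H)=3|V(H)|-6+3g-\df(H).
\end{equation}

To \emph{glue} two maps along triangular faces, we delete the interiors of these
faces and identify their boundaries. The result is a map, and its deficiency is
the sum of the two deficiencies. If one of the maps is spherical, then the result
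lies on the surface of the other. When the two faces are mapped onto the same
triangle by homomorphisms, we identify vertices with equal images, so that the
homomorphisms combine.

For $r\ge2$ the \emph{bipyramid} $B_r$ is the triangulation of the sphere formed
by a cycle $x_1x_1'\dots x_rx_r'$ and two \emph{poles} $y,y'$ joined to all
vertices of the cycle. Thus $B_2$ is the octahedron. Every face of $B_r$ is
vertex-disjoint from some other face. A \emph{chain} of bipyramids is obtained by
gluing each one to its predecessor, where the two faces used in any one bipyramid
are vertex-disjoint.

The \emph{lantern} $L_r$ arises from $B_r$ by deleting the edges $x_i'x_{i+1}$,
with indices modulo~$r$. Its faces are the triangles $yx_ix_i'$ and $y'x_ix_i'$
and the $r$ quadrangles $yx_i'y'x_{i+1}$. So $\df(L_r)=r$.

The next proposition is our form of the recolouring device.

\begin{prop}[Tubes]\label{prop:tube}
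Let $T_1,\dots,T_r$ be triangles, not necessarily distinct, in one component
of~$R$. There is a triangulation of the sphere with at most $3r(k^3+2)$ vertices
and maximum degree at most~$6$, and a homomorphism from it to~$R$, which maps $r$
pairwise vertex-disjoint faces onto $T_1,\dots,T_r$.
\end{prop}

\begin{proof}
Let $abc$ and $abc'$ be triangles of~$R$, possibly equal. Colour the three
antipodal pairs of an octahedron with $a$, $b$ and~$c$, and recolour one vertex
from $c$ to~$c'$. This is a homomorphism to~$R$ which maps two opposite faces
onto $abc$ and $abc'$. If $c=c'$, it maps every face onto $abc$.

Choose a sequence of at most $r(k^3+2)$ triangles in which consecutive members
are equal or share an edge, and which contains disjoint pairs of consecutive
members $(T_1,T_1),\dots,(T_r,T_r)$. Form the chain that has one octahedron,
coloured as above, for every two consecutive members. In the octahedron for the
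pair $(T_i,T_i)$ select a face that was not used for gluing.
\end{proof}

\begin{lem}[Lemma for $H$]\label{lem:H}
Let $n_1,n_2,n_3$ be integers with $4|n_1-n_2|+2\le n_3\le\min\{n_1,n_2\}$. There
is a triangulation $P$ of the sphere with a proper $3$-colouring and a face~$F$
such that
\begin{enumerate}[label=(H\arabic*)]
\item $P-V(F)$ has exactly $n_j$ vertices of colour~$j$, for $j\in[3]$,
\item $V(F)$ has exactly three neighbours outside $V(F)$, and these form an
octahedron with $V(F)$,
\item $P$ has maximum degree at most $16\min\{n_1,n_2\}/n_3$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume that $D:=n_1-n_2\ge0$. We build a chain of $3$-coloured bipyramids and
record how many vertices of each colour each of them adds. Start with an
octahedron, and let $F$ be the face opposite to the one used for gluing. Apart
from $V(F)$ it contributes $(1,1,1)$. Next glue on $D$ copies of $B_3$ whose
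poles have colour~$2$. Each contributes $(2,1,2)$.

We still need $(n',n',u)$, where $n':=n_2-1-D$ and $u:=n_3-1-2D$. Here
$n_3/2\le u\le n'$. Write $n'$ as a sum of $u$ positive integers $r_1,\dots,r_u$
that are as equal as possible, so that $r_h\le3n_2/n_3$. For each $h$ glue on a
copy of $B_{r_h+1}$ whose poles have colour~$3$. It contributes $(r_h,r_h,1)$.

Each bipyramid has maximum degree at most $8n_2/n_3$, and each vertex lies in at
most two of them.
\end{proof}

\section{Growing a spanning map}\label{sec:seed}

We need the following special case of the Blow-up Lemma for arrangeable graphs of
B\"ottcher, Kohayakawa, Taraz and W\"urfl~\cite{BKTW} (see
also~\cite[Section~4]{BTW}). That lemma applies because planar graphs are
$10$-arrangeable~\cite{KT}.

\begin{thm}[Blow-up Lemma~\cite{BKTW}]\label{thm:blowup}
For all $\kappa\in\mathbb N$ and $\rho',c>0$ there are $\eps'>0$ and $n_0'$ such
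that the following holds. Let $P$ be a planar graph on $n'\ge n_0'$ vertices with
maximum degree at most $\sqrt{n'}/\log n'$ and a proper colouring with classes
$W_1,W_2,W_3$. Let $U_1,U_2,U_3$ be disjoint vertex sets in a graph, pairwise
$(\eps',\rho')$-super-regular, with $|W_j|=|U_j|\le\kappa|U_{j'}|$ for all
$j,j'$. For $j\in[3]$ let $x_j\in W_j$ and $I_j\subseteq U_j$ with
$|I_j|\ge c|U_j|$. Then there is an embedding of~$P$ that maps each $W_j$ onto
$U_j$ and each $x_j$ into~$I_j$.
\end{thm}

We use it to reduce our problem to finding a small map that reaches all
components of~$R$. A part of this map may already be embedded in~$G$.

\begin{defi}[Seed]
Fix an $(\eps,\rho)$-partition of~$G$. A \emph{seed} is a spherical map $H_0$
with at most $k^5$ vertices and maximum degree at most $3/\gamma$, together with
a set $U\subseteq V(H_0)$, an embedding $\varphi$ of $H_0[U]$ into~$G$ and a
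homomorphism $f\colon H_0-U\to R$, such that the following hold.
\begin{enumerate}[label=(S\arabic*)]
\item For each $x\in V(H_0)\setminus U$, at least $m/2$ vertices of $V_{f(x)}$ are
adjacent in~$G$ to all vertices of $\varphi(N(x)\cap U)$.
\item For each component $C$ of $R$ there is a triangular face $F_C$ that avoids
$U$ and is mapped by~$f$ onto a triangle of~$C$.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:grow}
For all $\gamma,\rho$ as in~\eqref{eq:setting} and every surface $S$ there are
$\eps>0$ and $k_0$ such that for every $K_0$ the following holds for large~$n$.
Suppose that $G$ satisfies~\eqref{eq:setting} and has an $(\eps,\rho)$-partition
with $k_0\le k\le K_0$ and a seed~$H_0$. Then $G$ has a spanning subgraph $H$
which is a map on~$S$ with $\df(H)=\df(H_0)$.
\end{lem}

\begin{proof}
We begin with the constants. Let $T_S$ be the barycentric subdivision of a
simplicial triangulation of~$S$. It has a proper $3$-colouring. Set
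$\Delta:=\lceil15/\gamma\rceil+\Delta(T_S)+6$. Let $\eps'\le\rho^2/20$ be
suitable for Theorem~\ref{thm:blowup} with $\kappa:=\lceil4/\lambda\rceil$,
$\rho':=\rho/2$ and $c:=\rho^2/8$. Obtain $\eps_0$ and $k_0$ from
Lemma~\ref{lem:G}, and put
\[
 \eps:=\min\{\eps_0,\ (\rho/2)^\Delta\lambda/(\Delta+2)\}.
\]
Let $T_i$ and $V_{i,j}$ be given by Lemma~\ref{lem:G}.

\smallskip
\emph{Extending the seed.}
For each component $C$ apply Proposition~\ref{prop:tube} to the triangle $f(F_C)$
and all the triangles $T_i$ that lie in~$C$. Glue the resulting tube to $H_0$
along~$F_C$. In one of the tubes request one further face, mapped onto any
triangle of its component. Colour $T_S$ with that triangle and glue it in there.

We obtain a map $H_1$ on~$S$ with $\df(H_1)=\df(H_0)$, and an extension of~$f$ to
$H_1-U$. For each $i\in[\ell]$ it has a face $F_i$ that is mapped onto~$T_i$. The
order of $H_1$ is bounded in terms of $K_0$ and~$S$, so it is at most $\eps m$.

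Let $H_2$ arise from $H_1$ by gluing into each $F_i$ an octahedron coloured
with~$T_i$. Denote its three new vertices by $x_{i,j}$, where
$f(x_{i,j})=a_{i,j}$. The graph $H_2$ has maximum degree at most~$\Delta$.

\smallskip
\emph{Embedding $H_1$.}
Give each vertex $x$ of $H_2-U$ a candidate set in $V_{f(x)}$. For a vertex of
$H_0$ this is the set in~(S1), for $x_{i,j}$ it is $V_{i,j}$, and otherwise it is
the whole cluster.

We embed the vertices of $H_1-U$ one by one. The image of~$x$ is an unused vertex
in its current candidate set which is adjacent in~$G'$ to at least a
$\rho/2$-fraction of the candidate set of each unembedded neighbour of~$x$
in~$H_2$. We then intersect those candidate sets with the neighbourhood of the
image. Candidate sets always have size at least
$(\rho/2)^\Delta\lambda m\ge(\Delta+2)\eps m$. By regularity at most
$\Delta\eps m$ candidates violate the adjacency requirement, and at most $\eps m$
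are used. So an image can always be found.

Let $B$ be the image of $V(H_1)$. Each $x_{i,j}$ has two neighbours in~$H_1$. Its
final candidate set $I_{i,j}\subseteq V_{i,j}$ therefore has size at least
$\rho^2|V_{i,j}|/4$.

\smallskip
\emph{Filling the faces.}
Let $(V'_{i,j})$ be the partition of $V(G)\setminus B$ from Lemma~\ref{lem:G}.
By~(G1), the numbers $n_j:=|V'_{i,j}|$ satisfy the hypothesis of
Lemma~\ref{lem:H} for each~$i$, and they lie between $\lambda m/2$ and $2m$. Let
$P_i$ be the triangulation given by that lemma. It has maximum degree at most
$64/\lambda$. Glue $P_i$ into the face $F_i$ of~$H_1$ along its distinguished
face, with colour~$j$ corresponding to $a_{i,j}$. The resulting map $H$ lies
on~$S$ and has $n$ vertices and deficiency $\df(H_0)$.

By~(H2), only three vertices of $P_i-V(F_i)$ have neighbours in~$H_1$, and we may
identify them with $x_{i,1},x_{i,2},x_{i,3}$. By~(G1),
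$|I_{i,j}\cap V'_{i,j}|\ge\rho^2|V'_{i,j}|/8$. So by (G2) and
Theorem~\ref{thm:blowup} we can embed $P_i-V(F_i)$ onto
$V'_{i,1}\cup V'_{i,2}\cup V'_{i,3}$ with each $x_{i,j}$ mapped into $I_{i,j}$.
Doing so for all $i$ completes an embedding of~$H$ into~$G$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: the lower bound}\label{sec:lower}

We first fix the constants. We may assume $\gamma<\frac16$, as otherwise there is
no admissible~$d$. Set
\[
 \tau:=\gamma^2/300,\qquad\sigma:=\tau^2,\qquad
 \xi:=3\tau/\gamma=\gamma/100,\qquad\rho:=\gamma^2\sigma/4 .
\]
Let $\eps$ and $k_0$ be given by Lemma~\ref{lem:grow}, where we may assume
$k_0\ge10/\gamma$. Let $K_0$ be given by Lemma~\ref{lem:reg}, and let $n$ be
large.

Let $G$ be an $n$-vertex graph of minimum degree at least~$d$, and put
$t:=\lfloor d/(2d-n+1)\rfloor$. Then $t+1\le1/(2\gamma)$. Take an
$(\eps,\rho)$-partition of~$G$, with $R$, $\delta$, $\alpha$ and $\eta$ as before.
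By Lemma~\ref{lem:grow} and~\eqref{eq:euler} it suffices to find a seed of
deficiency at most~$t$.

The function $x/(2x-1)$ has derivative $-1/(2x-1)^2$. Hence, for large~$n$,
\begin{equation}\label{eq:t}
 \frac\delta\eta\le\frac d{2d-n}+\frac{3\rho}{\gamma^2}
 \le\frac d{2d-n+1}+\sigma<t+1+\sigma .
\end{equation}
Let $C_1,\dots,C_s$ be the components of~$R$. If $s=1$, then an octahedron
coloured with any triangle of~$R$ is a seed of deficiency~$0$, with
$U=\emptyset$. So let $s\ge2$, and let $p$ be as in Lemma~\ref{lem:comp}. By
Proposition~\ref{prop:basic}(c) we have $p\ge2$.

\paragraph{Case 1: $2s-p\le t$.}
Here $s\le t$. Say that $C_1,\dots,C_p$ share the vertex~$z$. For $i\le p$ choose
a triangle $T_i\ni z$ in~$C_i$. Map the poles of the lantern $L_p$ to~$z$, and
its edge $x_ix_i'$ onto the edge of~$T_i$ opposite to~$z$. Each $T_i$ is then the
image of two faces.

For $i>p$ choose $z_i\in V(C_1)\cap V(C_i)$, a triangle $T_i\ni z_i$ in~$C_1$ and
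a triangle $T_i'\ni z_i$ in~$C_i$. Map a copy of $L_2$ onto $T_i\cup T_i'$ in the
same way. Apply Proposition~\ref{prop:tube} to $T_1,T_{p+1},\dots,T_s$, which all
lie in~$C_1$, and glue the lanterns to the corresponding faces of the tube.

The resulting spherical map has deficiency $p+2(s-p)\le t$, maximum degree at
most $2s+6\le3/\gamma$, and fewer than $k^5$ vertices. Each component still has a
face that is mapped onto one of its triangles. So with $U=\emptyset$ we have the
required seed.

\paragraph{Case 2: $2s-p\ge t+1$.}
Since $\sigma<\eta$, inequality~\eqref{eq:t} rules out
Lemma~\ref{lem:comp}(i). So $p=s$, and we have the partition $A_0,\dots,A_s$ of
Lemma~\ref{lem:comp}(ii). Write $\|A_0\|=\alpha-\theta$ with $\theta\ge0$. Then
$\|A_i\|\ge\delta-\|A_0\|=\eta+\theta$ for $i\in[s]$, and summing gives
\[
 s\eta+(s-1)\theta\le\delta .
\]
By~\eqref{eq:t} this forces $s=t+1$ and $s\eta>\delta-\sigma$. Hence
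$\theta\le\sigma$, and for $i\in[s]$ we have
\begin{equation}\label{eq:Ai}
 \|A_i\cup A_0\|\le1-(s-1)\eta\le\delta+\sigma .
\end{equation}

Let $X_i$ be the union of the clusters in~$A_i$ for $i\in[s]$, let
$X:=X_1\cup\dots\cup X_s$, and let $Y$ be the union of the clusters in~$A_0$. Then
\[
 |X_i|\ge\gamma n/2,\qquad|Y|\ge n/4,\qquad
 |X|\le(\delta+\sigma)n,\qquad|X_i\cup Y|\le(\delta+\sigma)n .
\]
By~(P1), each vertex of $X_i$ is adjacent to all but at most $\sigma n$ vertices
of $X_i\cup Y$. So at most $\sigma n^2$ edges are missing between $X$ and~$Y$.
Let $Y'$ be the set of vertices in~$Y$ with at most $\tau n$ non-neighbours
in~$X$. Then $|Y\setminus Y'|\le\tau n$.

Say that a vertex of~$G$ has \emph{type~$0$} if it has at most $\xi n$
non-neighbours in~$X$. It has \emph{type~$i\in[s]$} if it has at most $\xi n$
non-neighbours in $X_i\cup Y$. The vertices of $Y'$ have type~$0$, and those of
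$X_i$ have type~$i$.

\begin{claim}\label{cl:extra}
The graph $G$ contains one of the following.
\begin{enumerate}[label=(E\arabic*)]
\item Two adjacent vertices of type~$0$.
\item Two adjacent vertices of types $i$ and $j$, for distinct $i,j\in[s]$.
\item A vertex with at least $3\tau n$ neighbours in each of $Y$, $X_i$ and $X_j$,
for distinct $i,j\in[s]$.
\end{enumerate}
\end{claim}

\begin{proof}
Suppose not. Every vertex $u$ has at least $\delta n$ neighbours in $X\cup Y$. If
$u$ has fewer than $3\tau n$ neighbours in~$Y$, then it misses at most
$(\sigma+3\tau)n$ vertices of~$X$, so it has type~$0$. Otherwise there is an $i$
such that $u$ has fewer than $3\tau n$ neighbours in each $X_j$ with $j\ne i$.
Then $u$ misses at most $3s\tau n\le\xi n$ vertices of $X_i\cup Y$, so it has
type~$i$.

We can thus partition $V(G)$ into non-empty sets $Y^*,X_1^*,\dots,X_s^*$ whose
vertices have types $0,1,\dots,s$ respectively. As (E1) fails, $|Y^*|\le n-d$. As
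(E2) fails, $|X_i^*|\ge d+1-|Y^*|$ for each~$i$. Therefore
\[
 n\ge|Y^*|+s(d+1-|Y^*|)\ge n-d+s(2d-n+1).
\]
This gives $s\le t$, a contradiction.
\end{proof}

We now embed the lantern $L_s$ into~$G$ so that $y,y'$ have type~$0$, the
vertices $x_i,x_i'$ have type~$i$, and the quadrangle $yx_1'y'x_2$ can be
triangulated. In (E2) and (E3) we may assume $\{i,j\}=\{1,2\}$.
\begin{itemize}
\item In (E1), let $y,y'$ be the given vertices. The edge $yy'$ triangulates the
quadrangle.
\item In (E2), let $x_1',x_2$ be the given vertices, and choose two of their
common neighbours in~$Y'$ as $y,y'$. The edge $x_1'x_2$ triangulates the
quadrangle.
\item In (E3), let $u$ be the given vertex. Choose $y,y'\in Y'\cap N(u)$, and then
common neighbours $x_1'\in X_1$ and $x_2\in X_2$ of $u$, $y$ and~$y'$. There are
at least $\tau n$ choices for each. We place $u$ inside the quadrangle and join
it to all four corners.
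\end{itemize}
The remaining vertices $x_i,x_i'$ can be chosen greedily in~$X_i$. Indeed, each
must be adjacent to at most three earlier vertices, and these miss at most
$3\xi n$ vertices of~$X_i$. We obtain a spherical map in~$G$ of deficiency
$s-1=t$. Let $U$ be its vertex set and let $\varphi$ be the inclusion.

It remains to reach the components of~$R$. Fix $i\in[s]$. Call $a\in A_i$
\emph{good} if at least half of $V_a$ is adjacent to all of $y,x_i,x_i'$. Call
$b\in A_0$ \emph{good} if at least half of $V_b$ is adjacent to both $x_i$
and~$x_i'$. In each of $A_i$ and $A_0$, at most $7\xi k$ vertices are not good.
By~\eqref{eq:Ai}, each vertex of $A_i$ has at most $\sigma k$ non-neighbours in
$A_i\cup A_0$. As $|A_i|\ge\gamma k$ and $|A_0|\ge k/4$, there is a triangle
$aa'b$ of good vertices with $a,a'\in A_i$ and $b\in A_0$. It lies in~$C_i$.

Glue an octahedron into the face $yx_ix_i'$. Map its new vertex antipodal to~$y$
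to~$b$, and its other two new vertices to $a$ and~$a'$. These vertices
satisfy~(S1), and they bound a face as required in~(S2). Doing this for every~$i$
gives a seed of deficiency~$t$, with maximum degree at most $4s+1\le3/\gamma$.
This proves the lower bound. \qed

\section{Proof of Theorem~\ref{thm:main}: the upper bound}\label{sec:upper}

Again let $t:=\lfloor d/(2d-n+1)\rfloor$, and note that $t\ge1$. The graphs we
use are not new: an independent set joined to disjoint cliques is the extremal
graph of~\cite{ABH}, and examples of this kind appear in~\cite{KOT,KO}.

We use two standard facts (see~\cite{MT}). The Euler genus of a graph is additive
over its connected components and blocks, and a connected graph has a cellular
embedding in a surface that attains its Euler genus. Hence, in a connected graph
$G$, any subgraph embeddable on~$S$ extends by bridges to a spanning map $H$ on a
surface of Euler genus at most~$g$. By~\eqref{eq:euler} it suffices to construct
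a connected graph $G$ of minimum degree at least~$d$ in which every spanning map
has deficiency at least~$t$.

\paragraph{The case $t\ge2$.}
Let $G$ consist of an independent set $Y$ of size $n-d$ and disjoint cliques
$X_1,\dots,X_t$, each of size at least $2d-n+1$ and of total size~$d$. Join $Y$
completely to these cliques. The minimum degree of~$G$ is~$d$.

Let $H$ be a spanning map in~$G$, and give an edge colour~$i$ if it meets~$X_i$.
Each edge gets exactly one colour, and all colours occur. Call a face
\emph{mixed} if its boundary walk has at least two colours. Cut that walk into
maximal monochromatic \emph{segments}. Each segment begins and ends in~$Y$, and so
has length at least~$2$.

A mixed face $F$ with $r$ segments satisfies $|F|-3\ge r$, unless $r=2$ and
$|F|=4$. In this exceptional case its boundary walk is $yxy'x'$ with $y,y'\in Y$.
Here $y\ne y'$, since otherwise $H$ would be a path on three vertices. Give
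weight $\frac12$ to each segment of an exceptional face, and weight~$1$ to every
other segment. The total weight is then at most $\df(H)$.

Fix a colour~$i$. Since $H$ is connected, colour~$i$ meets another colour at some
vertex, so there is a segment of colour~$i$. Suppose that it has
weight~$\frac12$, and write it as $yxy'$ with $y\ne y'$. In the cyclic order
around~$y$ there are at least two corners between an edge of colour~$i$ and an
edge of another colour. Each is the end of a segment of colour~$i$, and $yxy'$
accounts for only one of them. So there is a second segment of colour~$i$. Thus
every colour has weight at least~$1$, and $\df(H)\ge t$.

\paragraph{The case $t=1$.}
Here $2n-2<3d<2n$, so $n=3r+2$ and $d=2r+1$ for some integer~$r$. Join an
independent set $Y$ of size $r+1$ completely to two disjoint cliques $X_1,X_2$ of
size~$r$, and add a vertex $u$ adjacent to all others. This graph $G$ has minimum
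degree~$d$.

Suppose that $G$ has a spanning map all of whose faces are triangles. Each face
meets exactly one of $X_1$ and $X_2$, and both kinds of face occur. The edges
separating faces of different kinds form a non-empty graph in which all degrees
are even. This graph contains a cycle. But it lies in $G[Y\cup\{u\}]$, which is a
star, a contradiction. \qed

\section{Concluding remarks}\label{sec:concl}

\paragraph{Degrees close to $n/2$.}
Some gap between $d$ and $n/2$ is necessary in Theorem~\ref{thm:main}. If
$n\equiv3\pmod4$ and $d=(n+1)/2$, then the first graph of
Section~\ref{sec:upper} is a complete bipartite graph plus a matching. Its planar
subgraphs have at most $9n/4$ edges, whereas the formula gives about $11n/4$. We
do not know how slowly $d-n/2$ may grow for the formula to remain true.

\paragraph{Maximum degree.}
The map we construct has maximum degree bounded in terms of $\gamma$ and~$S$. So
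the value in Theorem~\ref{thm:main} is already attained by subgraphs of bounded
degree. For the same reason the original Blow-up Lemma~\cite{KSS} could replace
Theorem~\ref{thm:blowup}.

\paragraph{Triangle components.}
The components need not have a common vertex, so the term $2s-p$ in
Lemma~\ref{lem:comp} can exceed~$s$. Take cliques $X_1,X_2,X_3$ of sizes
$r,r,2r$ and independent sets $Y_1,Y_2,W$ of sizes $2r,2r,3r$. For $i=1,2$ join
$X_i$, $Y_i$ and $W$ completely to each other, and join $X_3$ completely to
$Y_1\cup Y_2$. This graph has $11r$ vertices and minimum degree $6r-1$. For
$r\ge2$ it has three components, and no vertex lies in all of them.

\paragraph{Other surfaces.}
At $d\ge2n/3$ Theorem~\ref{thm:known}(c) settles the problem for the sphere. We
have not examined whether exactly the same condition forces a spanning
triangulation of every fixed surface. Our argument in Case~2 triangulates one
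quadrangle, and this question would require two.

\begin{thebibliography}{99}
\bibitem{ABH} P.~Allen, J.~B\"ottcher and J.~Hladk\'y, \emph{Filling the gap
between Tur\'an's theorem and P\'osa's conjecture}, J. London Math. Soc. (2) 84
(2011), 269--302.

\bibitem{ASW} P.~Allen, J.~Skokan and A.~W\"urfl, \emph{Maximum planar subgraphs
in dense graphs}, Electron. J. Combin. 20(3) (2013).

\bibitem{BKTW} J.~B\"ottcher, Y.~Kohayakawa, A.~Taraz and A.~W\"urfl, \emph{An
extension of the Blow-up Lemma to arrangeable graphs}, SIAM J. Discrete Math. 29
(2015), 962--1001; arXiv:1305.2059.

\bibitem{BST} J.~B\"ottcher, M.~Schacht and A.~Taraz, \emph{Proof of the bandwidth
conjecture of Bollob\'as and Koml\'os}, Math. Ann. 343 (2009), 175--205.

\bibitem{BTW} J.~B\"ottcher, A.~Taraz and A.~W\"urfl, \emph{Spanning embeddings of
arrangeable graphs with sublinear bandwidth}, Random Structures Algorithms 48
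(2016), 270--289; arXiv:1305.2078.

\bibitem{KT} H.~A.~Kierstead and W.~T.~Trotter, \emph{Planar graph coloring with
an uncooperative partner}, J. Graph Theory 18 (1994), 569--584.

\bibitem{KSS} J.~Koml\'os, G.~N.~S\'ark\"ozy and E.~Szemer\'edi, \emph{Blow-up
Lemma}, Combinatorica 17 (1997), 109--123.

\bibitem{KS} J.~Koml\'os and M.~Simonovits, \emph{Szemer\'edi's Regularity Lemma
and its applications in graph theory}, in: Combinatorics, Paul Erd\H{o}s is
Eighty, Vol.~2, J\'anos Bolyai Math. Soc., 1996, 295--352.

\bibitem{KO} D.~K\"uhn and D.~Osthus, \emph{Spanning triangulations in graphs},
J. Graph Theory 49 (2005), 205--233.

\bibitem{KOT} D.~K\"uhn, D.~Osthus and A.~Taraz, \emph{Large planar subgraphs in
dense graphs}, J. Combin. Theory Ser. B 95 (2005), 263--282.

\bibitem{MT} B.~Mohar and C.~Thomassen, \emph{Graphs on Surfaces}, Johns Hopkins
University Press, 2001.
\end{thebibliography}

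\end{document}
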